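# Controlling the False Split Rate When the Tree Is Learned from the Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cells, genes, species and firms are routinely arranged in a tree by a clustering algorithm, and the same data are then used to decide which branches are distinct. The false split rate of Shao, Bien and Javanmard measures how often such decisions divide a group that should have stayed whole. Its existing guarantees require a tree that is fixed in advance.

We remove this requirement. Our procedure reruns an arbitrary clustering algorithm on $B$ perturbed copies of the data and selects among the clusters that appear in every run. We prove that it controls the false split rate in finite samples. For Gaussian noise of bounded scale, the required $B$ does not depend on the number of leaves, the dimension, the number of groups or the algorithm. For independent features, subsampling gives the same control with no model for the noise. The procedure is also optimal to first order. If any estimator recovers the groups at Gaussian noise level $(1+\varepsilon)\sigma$, then the procedure built on it recovers them at level $\sigma$, while controlling the false split rate under every configuration of means.

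*Keywords:* Multiple testing, false discovery rate, hierarchical clustering, stability, consensus tree

## 1 Introduction

Describing many objects by a few groups requires deciding which apparent differences are real. When the objects are the leaves of a tree, the decision is where to stop splitting. Shao, Bien and Javanmard (2021) cast this as a multiple testing problem. They introduced the *false split rate* (FSR) and gave a procedure, HAT, that controls it when the tree is known and each node has a valid $p$-value.

Often there is no known tree. The analyst computes a dendrogram from the data and asks which of its branches to believe. Ordinary nodewise $p$-values are then invalid, and the true groups need not be branches at all. A common response is to perturb the data, cluster again, and trust the clusters that keep reappearing. This is the idea behind bootstrap and jackknife support in phylogenetics (Felsenstein 1985; Farris et al. 1996), perturbation by added noise (McShane et al. 2002) and consensus clustering (Monti et al. 2003). It comes with no general error guarantee, and stability is known to be an unreliable guide to the number of clusters (Ben-David, von Luxburg and Pál 2006).

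We show that a strict form of this practice controls false splits, for every clustering algorithm. The simplest case of our result is as follows. Observe independent vectors $X_i\sim\mathsf N(\theta_i^*,\sigma^2I_d)$. Add fresh noise of the same variance, and run any algorithm that returns at most $k$ clusters, presenting the points in random order. Do this $B\ge19$ times, keep the clusters of size at least two that appear every time, and pool the remaining points. Then

$$\mathbb E[\text{number of false splits}]\le \frac{5k}{B+1},$$

whatever the number of points, the dimension and the means.

Section 2 sets up the problem and shows that, by symmetry, no algorithm can propose a given false cluster with probability above $1/2$. Section 3 turns this into FSR control. The closest earlier tool is stability selection (Meinshausen and Bühlmann 2010; Shah and Samworth 2013), which Taeb, Bühlmann and Chandrasekaran (2024) extend to partitions and other ordered model classes. Those results either concern features that the base method itself rarely selects, or assume that the method behaves well, for instance that it beats random guessing. We assume nothing about the method. Valdez Cabrera, Willis and Taeb (2025) control the false discovery rate of a consensus tree in a different setting, where a sample of trees is observed.

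Another line of work tests estimated clusters by conditioning on the clustering event (Gao, Bien and Witten 2024; Chen and Witten 2023; Yun and Barber 2023; Chen and Gao 2026). Wu, Bien and Panigrahi (2025) do so along a randomized dendrogram and obtain a guarantee against overestimating the number of groups. These tests ask whether two estimated clusters differ. Two clusters can differ while sharing members of one true group, so rejection does not rule out a false split. To our knowledge, no earlier procedure controls the FSR for a general learned tree.

Section 4 shows that the guarantee costs nothing to first order: FSR control with full power is possible at the same noise level as consistent recovery. Section 5 gives the resulting sharp thresholds in two Gaussian problems. Proofs are in the appendices.

**Notation:** We write $[p]=\{1,\dots,p\}$ and $a\vee b=\max\{a,b\}$. The standard normal distribution function is $\Phi$, and $\bar\Phi=1-\Phi$. Matrices carry the Frobenius norm. For a permutation $g$ of $[p]$, the matrix $gX$ has row $X_i$ in position $g(i)$, and $gS$ is the image of $S\subseteq[p]$.

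## 2 Problem setup

### 2.1 False splits without a known tree

The data $X$ have $p$ rows, one per leaf, and $d$ columns. The true aggregation is an unknown partition $\mathcal C^*=\{C_1^*,\dots,C_K^*\}$ of $[p]$. Throughout, leaves in the same true group are interchangeable.

**Assumption 1.** $gX$ has the same law as $X$ for every permutation $g$ that maps each $C_k^*$ to itself.

The main example is the *Gaussian means model*, in which the rows $X_i\sim\mathsf N(\theta_i^*,\sigma^2I_d)$ are independent and the true groups are the sets of leaves with equal means. Mixtures with random labels are covered by conditioning on the labels.

For a partition $\widehat{\mathcal C}$ with $M$ blocks, let $N$ be the number of pairs of a true group and a block that intersect. The number of false splits is $V=N-K$. Following Shao et al. (2021), the false split proportion and, for $K\ge2$, the true positive proportion are

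$$\mathrm{FSP}=\frac{V}{(M-1)\vee1},\qquad \mathrm{TPP}=1-\frac{N-M}{K-1}.$$

We set $\mathrm{FSR}=\mathbb E[\mathrm{FSP}]$ and $\mathrm{Power}=\mathbb E[\mathrm{TPP}\vee0]$. With a learned tree, one split can cut many true groups, so the FSP can exceed one. We control it without truncation.

Assumption 1 alone is not enough. Any data set with its rows shuffled satisfies it with $K=1$, so a procedure valid under it alone could rarely split anything. We therefore add one of two models.

**Model A (bounded noise scale).** $X\in\mathbb R^{p\times d}$ has the law of $T(\xi)$, where $\xi$ is a standard Gaussian vector and $T$ is $\sigma$-Lipschitz. Only $\sigma$ is known.

**Model B (independent features).** The columns of $X$ are independent. Their entries may take values in any standard Borel space.

Model A contains every Gaussian law with covariance at most $\sigma^2I_{pd}$. It thus allows unequal variances and dependence across both leaves and features. It also contains every density $e^{-U}$ with $\nabla^2U\succeq\sigma^{-2}I$ (Caffarelli 2000). Model B covers replicated measurements and independent sites in a sequence alignment. It allows a different law for each column and dependence within a column.

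### 2.2 FSR on a learned tree

A *clade* is a set $S\subset[p]$ with $2\le|S|<p$. A family of clades is *laminar* if any two of its members are nested or disjoint, as the interior nodes of a tree are. The family *generates* the partition in which two leaves share a block if and only if they belong to the same members. Let

$$s(S)=\#\{k:\ C_k^*\text{ meets both }S\text{ and its complement}\}.$$

We call $S$ *false* if $s(S)\ge1$.

**Lemma 2.1.** *The partition generated by a laminar family $\mathcal S$ has $V\le\sum_{S\in\mathcal S}s(S)$.*

A *base algorithm* is any measurable, possibly randomized, rule that maps a data set $y$ to weights $w_S(y)\ge0$ on the clades. We require that $\sum_Sw_S(y)\le1$ and that the clades of positive weight form a laminar family.

For example, a flat clustering into $k$ blocks can give weight $1/k$ to each block that is a clade. A dendrogram can be cut at a data-dependent height, with equal weights on the retained clades. It can also be left uncut, with weights that decrease away from the root.

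We always shuffle the rows uniformly at random before running the algorithm, and undo the shuffle afterwards. This ensures that, for every permutation $g$,

$$\big(w_{gS}(gy)\big)_S\ \text{ has the same law as }\ \big(w_S(y)\big)_S. \tag{1}$$

**Lemma 2.2.** *If a data set $Y$ satisfies Assumption 1 and $S$ is a false clade, then*

$$\mathbb P\big(w_S(Y)>0\big)\le\min\{1/2,\ 2^{1-s(S)}\}.$$

The reason is that a false clade has a twin, obtained by exchanging two interchangeable leaves. The twin is equally likely to be proposed, and the two cannot occur in the same tree.

## 3 Stable aggregation testing with FSR control

We call the procedure SAT, for *stable aggregation testing*. It uses a perturbation scheme and a matching constant $\kappa$, both specified below.

**Algorithm 1 (SAT).** The inputs are $X$, a level $\alpha$, a base algorithm and a number of runs $B$.

1. Draw perturbed data sets $Y_1,\dots,Y_B$, independently given $X$. Run the base algorithm on each with fresh randomness.
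2. For each clade, set $\underline w_S=\min_{j\le B}w_S(Y_j)$.
3. For $t>0$, let $\widehat{\mathcal C}(t)$ be the partition generated by $\mathcal S(t)=\{S:\underline w_S\ge t\}$, and let $M(t)$ be its number of blocks.
4. Among the positive values of $\underline w_S$, find the smallest $t$ such that
$$t\,\big(M(t)-1\big)\ge\kappa/\alpha. \tag{2}$$
Return $\widehat{\mathcal C}(t)$. If there is no such $t$, return a single block.

The clades with $\underline w_S>0$ form the strict consensus of the $B$ trees. They all occur in the first run, so they are laminar and there are fewer than $p$ of them. Condition (2) is a self-consistency rule of the kind studied by Blanchard and Roquain (2008) and Wang and Ramdas (2022).

The guarantees below continue to hold if $\mathcal S(t)$ is replaced by any data-dependent subfamily. An analyst can therefore restrict it to the clades of a dendrogram computed from the unperturbed data, and use SAT to prune that dendrogram.

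### 3.1 Testing with added noise

Fix $\delta\in(0,1]$ and let $Y_j=X+\delta\sigma Z_j$, where the $Z_j$ have independent standard normal entries.

**Theorem 3.1.** *Suppose Assumption 1 and Model A hold. Let $B\ge19$ and*

$$\kappa=\frac{5}{\delta^2\,(B+1)^{\delta^2}}.$$

*Then, for every base algorithm,*

$$\mathbb E\sum_Ss(S)\,\underline w_S\le\kappa, \tag{3}$$

*and SAT satisfies $\mathrm{FSR}\le\alpha$.*

The bound in the introduction follows from (3) and Lemma 2.1, with $\delta=1$ and weights $1/k$. As a numerical example, take $\alpha=0.1$, $\delta=1$, $B=99$ and $k$-means. SAT then reports the consensus partition whenever it has at least $1+k/2$ blocks. The value of $k$ need not be correct.

The theorem involves no multiplicity correction, although there are exponentially many possible clades. The proof shows that a false clade proposed with probability $q$ in one run appears in all runs with probability at most $\kappa q/s(S)$. Since this bound is proportional to $q$, it can be summed over all clades.

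The bound comes from Gaussian isoperimetry and is related to the noise stability theorem of Borell (1985). The probability that many noisy copies of a source agree is studied as *non-interactive correlation distillation* by Mossel et al. (2006). The Lipschitz estimate that we use also underlies randomized smoothing (Cohen, Rosenfeld and Kolter 2019; Salman et al. 2019).

**Remark.** For $\delta=1$, the constant $5$ cannot be replaced by anything below $2$. Take $p=3$, $d=1$, means $(0,0,\Delta)$ and $\alpha=\kappa$. Let the algorithm give weight one to the two leaves with the largest values. As $\Delta\to\infty$, each of $\{1,3\}$ and $\{2,3\}$ appears in all runs with probability tending to $1/(B+1)$. Either outcome has $\mathrm{FSP}=1$.

### 3.2 Testing with subsampled features

Fix $\rho\in[1/2,1)$. Let $D_j\subseteq[d]$ contain each column independently with probability $\rho$, and let $Y_j=(D_j,X_{D_j})$ consist of the retained columns and their indices.

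**Theorem 3.2.** *Suppose Assumption 1 and Model B hold, and fix $\tau\in(\rho,1)$. Put*

$$\beta=\begin{cases}1/(B+1),&\rho=1/2,\\ \big(2/(B+1)\big)^{(1-\rho)/(1+\rho)},&\rho>1/2,\end{cases}$$

$$\kappa=p\,\tau^{B-1}+\sup_{0<q\le1/2}\log_2(2/q)\,\min\big\{\beta/q,\ 4q^{\tau/\rho-1}\big\}.$$

*Then, for every base algorithm, (3) holds and SAT satisfies $\mathrm{FSR}\le\alpha$.*

Splitting the supremum at $q=\beta^{\rho/\tau}$ shows that it is $O\big(\beta^{1-\rho/\tau}\log(1/\beta)\big)$ as $B\to\infty$. Hence any fixed target for $\kappa$ is reached with $B=O(\log p)$ runs. The constants are much larger than in Theorem 3.1. In exchange, the theorem gives an error guarantee for a jackknife consensus tree with no moment conditions and no knowledge of the noise.

## 4 Optimality of the procedure

We now compare SAT with estimators that carry no error guarantee. For $K\ge2$, define

$$\ell(\widehat{\mathcal C})=(N-K)+(N-M),\qquad L(\widehat{\mathcal C})=\min\Big\{1,\ \frac{\ell(\widehat{\mathcal C})}{K-1}\Big\}.$$

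Thus $\ell$ counts false splits and missed splits, and $1-(\mathrm{TPP}\vee0)\le L$. For bounded $K$, convergence of $\mathbb EL$ to zero is the same as exact recovery.

Any estimator of a partition gives a base algorithm, by assigning weight $1/M$ to each of its $M$ blocks that is a clade. We call the resulting procedure SAT *built on* the estimator.

**Theorem 4.1.** *Suppose that $K\ge2$, that every true group has at least two leaves, and that $\kappa\le\alpha/5$. Let $\widehat{\mathcal C}$ be the output of SAT built on any estimator, and let $\widehat{\mathcal C}_j$ be the estimate in run $j$. Then, for every realization and either perturbation scheme,*

$$L(\widehat{\mathcal C})\le4\sum_{j=1}^BL(\widehat{\mathcal C}_j).$$

Now consider the Gaussian means model. Let $\Theta_n$ be a sequence of sets of $p_n\times d_n$ mean matrices, each closed under row permutations. Assume that each of these matrices has $K\ge2$ and no group of size one. At noise level $\sigma_n$, we call the sequence

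- *recoverable* if some estimators satisfy $\sup_{\Theta_n}\mathbb EL\to0$;
- *certifiable* if some procedures satisfy $\inf_{\Theta_n}\mathrm{Power}\to1$ and have $\mathrm{FSR}\to0$ uniformly over **all** $p_n\times d_n$ mean matrices.

An estimator may rely on the structure of $\Theta_n$, such as the number of groups or their separation. A certifying procedure must remain valid when that structure is absent.

**Theorem 4.2.** *If $(\Theta_n)$ is certifiable at noise level $\sigma_n$, then it is recoverable at that level. Conversely, if it is recoverable at level $(1+\varepsilon)\sigma_n$ for some fixed $\varepsilon>0$, then it is certifiable at level $\sigma_n$, by SAT built on the recovering estimators. For a fixed FSR level $\alpha$, power tends to one with a number of runs that depends only on $\alpha$ and $\varepsilon$.*

The critical noise levels of the two problems therefore agree to first order for every such sequence, even when neither level is known. SAT calls the estimator only $B$ times, so polynomial running time is preserved.

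Theorem 4.1 has a similar consequence in Model B with identically distributed columns. If an estimator has risk $\eta$ from $d'$ columns, then SAT has risk at most $4B\{\eta+\mathbb P(\mathrm{Bin}(d,\rho)<d')\}$ from $d$ columns. Here $\rho$ may be as close to one as desired.

## 5 Two statistical applications

Both applications use the Gaussian means model. We write $\Delta$ for the smallest distance between distinct means.

### 5.1 A few groups in high dimension

Fix $K\ge2$, let $p\to\infty$ with $d$ arbitrary, and put

$$\bar\Delta^2=4\sigma^2\Big(1+\sqrt{1+\frac{Kd}{p\log p}}\Big)\log p.$$

Chen and Yang (2021), extending Ndaoud (2022), prove two results for each fixed $\varepsilon\in(0,1)$. If the groups have equal sizes and $\Delta^2\ge(1+\varepsilon)\bar\Delta^2$, a semidefinite relaxation of $K$-means recovers them with probability tending to one. If the separation is only required to be $(1-\varepsilon)^{1/2}\bar\Delta$, no estimator does so uniformly over groups of nearly equal sizes.

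**Corollary 5.1.** *For each $\alpha$ and $\varepsilon$ there are $\delta$ and $B$ such that SAT built on this relaxation has $\mathrm{FSR}\le\alpha$ for every mean matrix. It returns $\mathcal C^*$ with probability tending to one whenever there are $K$ groups of equal size with $\Delta^2\ge(1+\varepsilon)\bar\Delta^2$.*

To see this, choose $\delta$ with $(1+\delta^2)(1+\varepsilon/2)\le1+\varepsilon$, and then $B\ge19$ with $\kappa\le\alpha/5$. Since $\bar\Delta^2$ is proportional to $\sigma^2$, all $B$ runs are exact with probability tending to one, and Theorems 3.1 and 4.1 apply. By the lower bound of Chen and Yang and Theorem 4.2, certification is impossible below the threshold.

### 5.2 Many groups in fixed dimension

Let $\Theta(K,m,\Delta_0)$ consist of the mean matrices with $K$ groups of $m$ leaves each and $\Delta\ge\Delta_0$.

**Proposition 5.2.** *Fix $d$ and $\varepsilon\in(0,1)$. Let $m\to\infty$, with $K\ge2$ varying arbitrarily. Then $\Theta(K,m,\Delta_0)$ is certifiable if $\Delta_0\ge(1+\varepsilon)\sigma\sqrt{8\log m}$. It is not certifiable if $\Delta_0\le(1-\varepsilon)\sigma\sqrt{8\log m}$.*

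The threshold depends on the size of one group and not on the total number $p=Km$ of leaves. It is attained by SAT built on single linkage. The absence of a multiplicity correction in Theorem 3.1 is what allows $K$ to grow without restriction.

## 6 Conclusion

The false split rate can be controlled when the tree comes from the data and the algorithm that built it is arbitrary. Symmetry prevents a false clade from being proposed more than half the time, and perturbation makes it rare for such a clade to be proposed every time. In the Gaussian means model, the resulting procedure has full power at the same first-order noise level as the best estimator.

The results have three limitations. First, the FSR charges for every true group that is cut, even by one leaf. By Theorem 4.2, no procedure has both vanishing FSR and full power when the groups overlap too much to be recovered. In that regime, tests of whether two clusters differ remain the appropriate tool. Second, a group of size one can be reported only as what is left after clades are removed. Third, the constants for subsampling are large, and we have not studied the procedure numerically.

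## Appendix A: Proof of main theorems

### A.1 A sufficient condition

Fix a false clade $S$ and a number $u\ge0$. Define

$$f(y)=\mathbb P\big(w_S(y)>u\big),\qquad \pi(X)=\mathbb E[f(Y_1)\mid X],\qquad q=\mathbb E\,\pi(X),$$

where the first probability is over the randomness of the algorithm. The runs are independent given $X$, so

$$\mathbb P(\underline w_S>u)=\mathbb E\,\pi(X)^B.$$

Under either perturbation scheme, $Y_1$ satisfies Assumption 1. When $q>0$, Lemma 2.2 therefore gives

$$q\le1/2,\qquad s(S)\le\log_2(2/q). \tag{4}$$

**Proposition A.1.** *If, for every false clade $S$ and every $u\ge0$,*

$$s(S)\,\mathbb E\,\pi(X)^B\le\kappa q, \tag{5}$$

*then (3) holds and $\mathrm{FSR}\le\alpha$.*

*Proof.* Integrating (5) over $u$ gives $s(S)\,\mathbb E\,\underline w_S\le\kappa\,\mathbb E\,w_S(Y_1)$. Summing over $S$ and using $\sum_Sw_S\le1$ gives (3).

If SAT returns a single block, then $\mathrm{FSP}=0$. If it selects $t$, then Lemma 2.1 and (2) give

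$$\mathrm{FSP}\le\frac{\sum_{S\in\mathcal S(t)}s(S)}{M(t)-1}\le\frac{\sum_Ss(S)\,\underline w_S}{t\,(M(t)-1)}\le\frac{\alpha}{\kappa}\sum_Ss(S)\,\underline w_S.$$

Take expectations and apply (3). ∎

Inequality (5) is trivial when $q=0$, so we assume $q>0$ from now on.

### A.2 Proof of Theorem 3.1

We use the following lemma, proved in Appendix B.3.

**Lemma A.2.** *Let $X$ follow Model A, let $\delta\in(0,1]$, and let $f$ be measurable with values in $[0,1]$. Put $\pi(x)=\mathbb Ef(x+\delta\sigma Z)$ and suppose $q=\mathbb E\,\pi(X)\in(0,1/2]$. Then*

$$\mathbb E\,\pi(X)^B\le\frac{(2q)^\lambda}{(B+1)^{\delta^2}},\qquad\text{where }\ \lambda^2=\frac{B(1+\delta^2)}{B+\delta^2}.$$

For $B\ge19$,

$$\lambda^2=1+\delta^2\frac{B-1}{B+\delta^2}\ge1+0.9\,\delta^2\ge\Big(1+\frac{3\delta^2}{8}\Big)^2.$$

Hence $\lambda-1\ge a:=3\delta^2/8$. Put $x=\log_2(2/q)$, so that $2q=2^{2-x}$. By (4), $x\ge2$ and $s(S)\le x$. Lemma A.2 then gives

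$$s(S)\,\mathbb E\,\pi(X)^B\le\frac{2q}{(B+1)^{\delta^2}}\;x\,2^{-a(x-2)}.$$

The maximum of $x2^{-ax}$ is $1/(ea\log2)$, so

$$x\,2^{-a(x-2)}\le\frac{4^{3/8}}{ea\log2}<\frac{2.4}{\delta^2}.$$

This proves (5), and Proposition A.1 completes the proof. ∎

### A.3 Proof of Theorem 3.2

We use two bounds, proved in Appendices B.4 and B.5.

**Lemma A.3.** *In the setting of Theorem 3.2, $\mathbb E\,\pi(X)^B\le\beta$.*

**Lemma A.4.** *In the setting of Theorem 3.2, $\mathbb P(\pi(X)\ge\tau)\le4q^{\tau/\rho}$.*

Since $\pi^B\le\tau^{B-1}\pi+\mathbf 1\{\pi\ge\tau\}$, the two lemmas give

$$\mathbb E\,\pi(X)^B\le\tau^{B-1}q+\min\{\beta,\ 4q^{\tau/\rho}\}.$$

Multiply by $s(S)$. Use $s(S)\le p$ for the first term and (4) for the second. This proves (5). ∎

### A.4 Proof of Theorem 4.1

We first show that, for any partition,

$$\#\{\text{true groups that are not blocks}\}\le2\ell. \tag{6}$$

At most $N-K$ true groups meet two or more blocks. Every other true group that is not a block lies inside a block meeting some number $k\ge2$ of true groups. Since $k\le2(k-1)$, and the values $k-1$ sum to $N-M$ over all blocks, there are at most $2(N-M)$ such groups. This proves (6). We also have $M-K\le\ell$ and $\ell=2V+K-M$.

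Put $\Lambda=\sum_j\ell(\widehat{\mathcal C}_j)$. If $\Lambda>(K-1)/4$, then $\sum_jL(\widehat{\mathcal C}_j)>1/4$ and the claim is trivial. Assume $\Lambda\le(K-1)/4$, so that $\sum_jL(\widehat{\mathcal C}_j)=\Lambda/(K-1)$.

Let $k_0$ be the number of true groups that fail to be a block in at least one run. By (6), $k_0\le2\Lambda\le(K-1)/2$. Each run has at most $K+\Lambda\le9(K-1)/4$ blocks. The other $K-k_0$ true groups are clades, and so they have

$$\underline w_S\ge t_0:=\frac{4}{9(K-1)}.$$

Consequently,

$$t_0\,(M(t_0)-1)\ge t_0\,(K-k_0-1)\ge\frac29\ge\frac\kappa\alpha.$$

The family selected by SAT therefore contains $\mathcal S(t_0)$, and the output has $M\ge K-k_0$.

Every selected clade is a block of $\widehat{\mathcal C}_1$. Thus $\widehat{\mathcal C}$ is a coarsening of $\widehat{\mathcal C}_1$, and its number of false splits satisfies $V\le\ell(\widehat{\mathcal C}_1)\le\Lambda$. Hence

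$$\ell(\widehat{\mathcal C})=2V+K-M\le2\Lambda+k_0\le4\Lambda.\qquad∎$$

### A.5 Proof of Theorem 4.2

Suppose $(\Theta_n)$ is certifiable. Then $\mathrm{FSP}$ and $(N-M)/(K-1)$ tend to zero in probability, uniformly over $\Theta_n$. Since $M\le N$ and $K\ge2$, we have $(M-1)\vee1\le K-1+V$. When $\mathrm{FSP}<1$, this gives

$$\frac{V}{K-1}\le\frac{\mathrm{FSP}}{1-\mathrm{FSP}}.$$

So $L\to0$ in probability uniformly. As $L\le1$, the sequence is recoverable.

For the converse, let the estimators have worst-case risk $\eta_n\to0$ at level $(1+\varepsilon)\sigma_n$. An estimator can add noise to its own input, so we may assume $\varepsilon\le\sqrt2-1$. Shuffling the rows does not increase the worst-case risk, because $\Theta_n$ is closed under permutations.

Take $\delta^2=(1+\varepsilon)^2-1$. Each $Y_j$ then follows the Gaussian means model at level $(1+\varepsilon)\sigma_n$. Whenever $B\ge19$ and $\kappa\le\alpha/5$, Theorems 3.1 and 4.1 give

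$$\mathrm{FSR}\le\alpha\ \text{ for all mean matrices},\qquad \mathrm{Power}\ge1-4B\eta_n\ \text{ on }\Theta_n.$$

For fixed $\alpha$, take the smallest such $B$. For certifiability, take $B_n\to\infty$ with $B_n\eta_n\to0$, and set $\alpha_n=5\kappa_n\to0$. ∎

### A.6 Proof of Proposition 5.2

By Theorem 4.2, it suffices to prove both statements with "recoverable" in place of "certifiable", for every $\varepsilon\in(0,1)$. Set $\sigma=1$ and $R=\sqrt{2\log m}$.

*Upper bound.* Suppose $\Delta\ge2(1+\varepsilon)R$. Link two points if they are within distance $r=\varepsilon R$, and return the connected components.

Call a point *stray* if it is farther than $(1+\varepsilon/4)R$ from its mean. Each point is stray with probability $o(1/m)$. Non-stray points from different groups are at least $3r/2$ apart and are not linked.

Fix a group, tile space with unit cubes, and consider the $O(R^d)$ cubes that meet the ball of radius $(1-\varepsilon/4)R$ around its mean. For large $m$, each has probability at least $m^{-1+\varepsilon/4}$. With probability $1-o(1/m)$, every such cube contains a point of the group. Call the group *broken* if this fails.

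In an unbroken group, the points in these cubes are non-stray and connected, for large $m$. Every other non-stray point is within $r/2+\sqrt d\le r$ of one of them. So the non-stray points of an unbroken group are connected.

Let $W$ be the number of stray points plus $m$ times the number of broken groups. Then $\mathbb EW=o(K)$ and $V\le W$. The non-stray points form at least $K-W$ components. Adding a stray point merges at most $3^d$ components, since a ball of radius $r$ contains at most $3^d$ points at mutual distance greater than $r$. Hence $M\ge K-(1+3^d)W$, and

$$\ell=2V+K-M\le(3+3^d)W.$$

It follows that $\mathbb EL\to0$ uniformly.

*Lower bound.* Place the $K$ means along the first axis with spacing $2(1-\varepsilon)R$. Assign $m$ leaves to each, uniformly at random. Form $\lfloor K/2\rfloor$ disjoint pairs of adjacent groups. Fix one pair, and reveal the labels of all leaves outside it.

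The most probable assignment of the remaining $2m$ leaves gives the left group the $m$ smallest first coordinates. Since $m\bar\Phi((1-\varepsilon)R)\to\infty$, with probability tending to one both groups have a point on the wrong side of their midpoint. That assignment is then incorrect. So any guess of the left group succeeds with probability $o(1)$.

A partition has at most two blocks of size $m$ among these $2m$ leaves. The left group is therefore a block with probability $o(1)$, uniformly over pairs and estimators. By Markov's inequality, with probability tending to one at least $K/4$ true groups are not blocks. Then (6) gives $L\ge1/8$. ∎

## Appendix B: Proof of technical lemmas

### B.1 Proof of Lemma 2.1

Start from a single block, for which $N=K$, and add the clades in order of decreasing size. When $S$ is added, every earlier clade either contains it or is disjoint from it. Thus $S$ lies inside one current block $Q$, which is replaced by $S$ and $Q\setminus S$. This increases $N$ by the number of true groups that meet both parts, which is at most $s(S)$. ∎

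### B.2 Proof of Lemma 2.2

Write $s=s(S)$. In each of the $s$ true groups cut by $S$, choose one leaf in $S$ and one outside it. For $I\subseteq[s]$, let $g_I$ exchange the chosen pairs indexed by $I$. The $2^s$ sets $g_IS$ are distinct and have equal size. By (1) and Assumption 1, they all have the same probability $q_0$ of receiving positive weight.

Distinct sets of equal size in a laminar family are disjoint. If $I$ and $J$ agree on some pair, then $g_IS$ and $g_JS$ share a leaf of that pair. So two of these sets can occur together only if $J$ is the complement of $I$. At most two of the $2^s$ sets therefore have positive weight, and $2^sq_0\le2$.

If $s=1$, the two sets share $|S|-1\ge1$ leaves. At most one of them has positive weight, and $q_0\le1/2$. ∎

### B.3 Proof of Lemma A.2

Since $0<q<1$, we have $0<\pi(x)<1$ for every $x$. Let $G,G_1,\dots,G_B$ be independent standard normal variables.

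*Step 1: reduction to one dimension.* Regard $f$ as a test of $\mathsf N(x,\delta^2\sigma^2I)$ against $\mathsf N(x',\delta^2\sigma^2I)$. The Neyman–Pearson lemma gives

$$\Phi^{-1}(\pi(x'))\le\Phi^{-1}(\pi(x))+\frac{\|x-x'\|}{\delta\sigma}.$$

Hence $h=\Phi^{-1}\circ\pi\circ T$ is $(1/\delta)$-Lipschitz.

The Gaussian isoperimetric inequality (Borell 1975; Sudakov and Tsirelson 1978) states that, for Borel $A$ and $r\ge0$,

$$\mathbb P(\mathrm{dist}(\xi,A)\le r)\ge\Phi\big(\Phi^{-1}(\mathbb P(\xi\in A))+r\big).$$

Applied to sublevel sets of $h$, it shows that the distribution function $F$ of $h(\xi)$ satisfies $F(t+r/\delta)\ge\Phi(\Phi^{-1}(F(t))+r)$. Therefore $\varphi(x)=\inf\{t:F(t)\ge\Phi(x)\}$ is nondecreasing and $(1/\delta)$-Lipschitz. Moreover, $\pi(X)$ has the law of $U=\Phi(\varphi(G))$.

*Step 2: comparison with a linear function.* Put $z=\Phi^{-1}(q)\le0$ and

$$\varphi_0(x)=\frac{x+z\sqrt{1+\delta^2}}{\delta},\qquad U_0=\Phi(\varphi_0(G)).$$

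Then $\mathbb EU_0=q=\mathbb EU$. The function $\varphi-\varphi_0$ is continuous and nonincreasing, so equality of the means forces it to vanish at some $x_0$.

Let $v=\Phi(\varphi(x_0))$. We have $v\le U\le U_0$ when $G\ge x_0$, and $U_0\le U\le v$ when $G\le x_0$. In both cases, convexity gives

$$U_0^B-U^B\ge BU^{B-1}(U_0-U)\ge Bv^{B-1}(U_0-U).$$

Taking expectations,

$$\mathbb E\,\pi(X)^B\le\mathbb EU_0^B=\psi(z):=\mathbb P\big(\max_jH_j\le z\big),\qquad H_j=\frac{\delta G_j-G}{\sqrt{1+\delta^2}}.$$

*Step 3: dependence on $q$.* The average $\bar H$ of the $H_j$ is $\mathsf N(0,\lambda^{-2})$. It is independent of $J=\max_j(H_j-\bar H)\ge0$. Thus $\psi(z)=\mathbb E\,\Phi(\lambda z-\lambda J)$.

The function $\log(2\Phi)$ is concave and vanishes at zero. For $x,y\le0$ and $\lambda\ge1$, this implies

$$\Phi(x+y)\le2\Phi(x)\Phi(y),\qquad 2\Phi(\lambda x)\le(2\Phi(x))^\lambda.$$

Therefore $\psi(z)\le2\Phi(\lambda z)\,\psi(0)\le(2q)^\lambda\psi(0)$.

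*Step 4: the value at zero.* We claim that $\bar\Phi(\delta x)\le\bar\Phi(x)^{\delta^2}$ for all real $x$. For $x\le0$, this follows from $\bar\Phi(\delta x)\le\bar\Phi(x)\le1$. For $x>0$, write

$$\bar\Phi(x)=\tfrac12\,e^{-x^2/2}\,\mathbb Ee^{-x|G|}.$$

Jensen's inequality gives $\mathbb Ee^{-\delta x|G|}\le(\mathbb Ee^{-x|G|})^{\delta}\le(\mathbb Ee^{-x|G|})^{\delta^2}$. Together with $\frac12\le(\frac12)^{\delta^2}$, this proves the claim.

Now $\bar\Phi(\max_jG_j)$ is the minimum of $B$ independent uniform variables and has mean $1/(B+1)$. By the claim and Jensen's inequality,

$$\psi(0)=\mathbb E\,\bar\Phi(\delta\max_jG_j)\le\big(\mathbb E\,\bar\Phi(\max_jG_j)\big)^{\delta^2}=(B+1)^{-\delta^2}.\qquad∎$$

### B.4 Proof of Lemma A.3

Let $g$ exchange a leaf in $S$ with a leaf of the same true group outside $S$. The clades $S$ and $gS$ overlap and are not nested. By (1),

$$f(y)+f(gy)\le1\quad\text{for all }y. \tag{7}$$

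For $\omega\in\{0,1\}^d$, let $X^\omega$ be obtained by applying $g$ to those columns $l$ of $X$ with $\omega_l=1$. The columns are independent and each has a $g$-invariant law. Hence $X^\omega$ has the same law as $X$.

*The case $\rho=1/2$.* The argument is in the spirit of the typical value theorem of Hartigan (1969) and the tournament proof of Barber et al. (2021).

Let $\omega^0,\dots,\omega^B$ be independent and uniform on $\{0,1\}^d$, independently of $X$. For $i\ne j$, let $D_{ij}$ be the set of coordinates where $\omega^i$ and $\omega^j$ differ, and put $Y_{ij}=(D_{ij},X^{\omega^i}_{D_{ij}})$.

Given $X$ and $\omega^i$, the sets $D_{ij}$ with $j\ne i$ are independent and uniform. So $(Y_{ij})_{j\ne i}$ has the law of $(Y_1,\dots,Y_B)$. Also $Y_{ji}=gY_{ij}$.

Condition on all the $Y_{ij}$. By (7), we can treat each pair $\{i,j\}$ independently, drawing an arrow $i\to j$ with probability $f(Y_{ij})$, an arrow $j\to i$ with probability $f(Y_{ji})$, and otherwise no arrow. At most one index points to all the others. Therefore

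$$\sum_{i=0}^B\prod_{j\ne i}f(Y_{ij})\le1.$$

Taking expectations gives $(B+1)\,\mathbb E\,\pi(X)^B\le1$.

*The case $\rho>1/2$.* Let $\omega$ be uniform on $\{0,1\}^d$, and let $D$ be an independent subsample at rate $\rho$. Let $\omega'$ equal $\omega$ on $D$ and be redrawn uniformly elsewhere. Reverse hypercontractivity (Borell 1982; Mossel et al. 2006) states that, for all $A,A'\subseteq\{0,1\}^d$,

$$\mathbb P(\omega\in A,\ \omega'\in A')\ge\big(\mathbb P(\omega\in A)\,\mathbb P(\omega\in A')\big)^{1/(1-\rho)}.$$

Fix a value $x$ of the data and $\eta>0$. Let $A=\{\omega:\pi(x^\omega)\ge1-\eta\}$, and let $a=\mathbb P(\omega\in A)$. Let $A'$ be the image of $A$ under flipping all coordinates. It also has probability $a$, and (7) gives $\pi(x^{\omega'})\le\eta$ for $\omega'\in A'$.

The data set $Y=(D,x^\omega_D)=(D,x^{\omega'}_D)$ is a subsample of $x^\omega$ given $\omega$, and a subsample of $x^{\omega'}$ given $\omega'$. Hence

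$$a^{2/(1-\rho)}\le\mathbb P(\omega\in A,\ \omega'\in A')\le\mathbb E\big[\mathbf 1_A(\omega)(1-f(Y))\big]+\mathbb E\big[\mathbf 1_{A'}(\omega')f(Y)\big]\le2\eta a.$$

So $a\le(2\eta)^\gamma$, where $\gamma=(1-\rho)/(1+\rho)$. Averaging over $x$ gives $\mathbb P(\pi(X)\ge1-\eta)\le(2\eta)^\gamma$.

Finally, let $U$ be the minimum of $B$ uniform variables, independent of each other and of $X$. By Jensen's inequality,

$$\mathbb E\,\pi(X)^B=\mathbb P\big(\pi(X)\ge1-U\big)\le\mathbb E(2U)^\gamma\le\Big(\frac{2}{B+1}\Big)^\gamma.\qquad∎$$

### B.5 Proof of Lemma A.4

This is the standard entropy argument behind Shearer's inequality. Let $P$ be the law of $X$, and suppose $a=\mathbb P(\pi(X)\ge\tau)>0$. Let $Q$ be $P$ conditioned on this event, so that $\mathrm{KL}(Q\|P)=\log(1/a)$.

Let $c_l$ be the expected divergence, under $Q$, between the law of column $l$ given all earlier columns and its marginal law under $P$. Since $P$ is a product measure, the chain rule gives $\sum_lc_l=\log(1/a)$. By convexity, conditioning on fewer columns can only reduce each term. So the marginals on any $D\subseteq[d]$ satisfy

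$$\mathrm{KL}(Q_D\|P_D)\le\sum_{l\in D}c_l.$$

Averaging over $D$, the divergence between the laws of $Y_1$ under $Q$ and under $P$ is at most $\rho\log(1/a)$.

A coin with success probability $f(Y_1)$ has mean $\tau'\ge\tau$ under $Q$ and mean $q$ under $P$. The data processing inequality gives

$$\rho\log\frac1a\ge\tau'\log\frac{\tau'}{q}+(1-\tau')\log\frac{1-\tau'}{1-q}\ge\tau\log\frac1q-\log2.$$

Hence $a\le2^{1/\rho}q^{\tau/\rho}\le4q^{\tau/\rho}$. ∎

## References

Barber, R. F., Candès, E. J., Ramdas, A. and Tibshirani, R. J. (2021). Predictive inference with the jackknife+. *Ann. Statist.* 49.

Ben-David, S., von Luxburg, U. and Pál, D. (2006). A sober look at clustering stability. *COLT*.

Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. *Electron. J. Stat.* 2.

Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30.

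Borell, C. (1982). Positivity improving operators and hypercontractivity. *Math. Z.* 180.

Borell, C. (1985). Geometric bounds on the Ornstein–Uhlenbeck velocity process. *Z. Wahrsch. Verw. Gebiete* 70.

Caffarelli, L. A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. *Comm. Math. Phys.* 214.

Chen, X. and Yang, Y. (2021). Cutoff for exact recovery of Gaussian mixture models. *IEEE Trans. Inform. Theory* 67.

Chen, Y. T. and Gao, L. L. (2026). Selective inference for clustering under unknown covariance. arXiv:2610.17458.

Chen, Y. T. and Witten, D. M. (2023). Selective inference for k-means clustering. *J. Mach. Learn. Res.* 24.

Cohen, J., Rosenfeld, E. and Kolter, Z. (2019). Certified adversarial robustness via randomized smoothing. *ICML*.

Farris, J. S., Albert, V. A., Källersjö, M., Lipscomb, D. and Kluge, A. G. (1996). Parsimony jackknifing outperforms neighbor-joining. *Cladistics* 12.

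Felsenstein, J. (1985). Confidence limits on phylogenies: an approach using the bootstrap. *Evolution* 39.

Gao, L. L., Bien, J. and Witten, D. (2024). Selective inference for hierarchical clustering. *J. Amer. Statist. Assoc.* 119.

Hartigan, J. A. (1969). Using subsample values as typical values. *J. Amer. Statist. Assoc.* 64.

McShane, L. M. et al. (2002). Methods for assessing reproducibility of clustering patterns observed in analyses of microarray data. *Bioinformatics* 18.

Meinshausen, N. and Bühlmann, P. (2010). Stability selection. *J. R. Stat. Soc. B* 72.

Monti, S., Tamayo, P., Mesirov, J. and Golub, T. (2003). Consensus clustering: a resampling-based method for class discovery and visualization of gene expression microarray data. *Machine Learning* 52.

Mossel, E., O'Donnell, R., Regev, O., Steif, J. E. and Sudakov, B. (2006). Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami–Beckner inequality. *Israel J. Math.* 154.

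Ndaoud, M. (2022). Sharp optimal recovery in the two component Gaussian mixture model. *Ann. Statist.* 50.

Salman, H. et al. (2019). Provably robust deep learning via adversarially trained smoothed classifiers. *NeurIPS*.

Shah, R. D. and Samworth, R. J. (2013). Variable selection with error control: another look at stability selection. *J. R. Stat. Soc. B* 75.

Shao, S., Bien, J. and Javanmard, A. (2021). Controlling the false split rate in tree-based aggregation. arXiv:2108.05350.

Sudakov, V. N. and Tsirelson, B. S. (1978). Extremal properties of half-spaces for spherically invariant measures. *J. Soviet Math.* 9.

Taeb, A., Bühlmann, P. and Chandrasekaran, V. (2024). Model selection over partially ordered sets. *Proc. Natl. Acad. Sci.* 121.

Valdez Cabrera, M. A., Willis, A. D. and Taeb, A. (2025). Consensus tree estimation with false discovery control via partially ordered sets. arXiv:2511.23433.

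Wang, R. and Ramdas, A. (2022). False discovery rate control with e-values. *J. R. Stat. Soc. B* 84.

Wu, D., Bien, J. and Panigrahi, S. (2025). Hierarchical clustering with confidence. arXiv:2512.06522.

Yun, Y.-J. and Barber, R. F. (2023). Selective inference for clustering with unknown variance. *Electron. J. Stat.* 17.
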